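\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Br}{\text{Br}}

\begin{document}

\begin{frontmatter}

\title{Higgs lepton flavor violation and neutrino masses in supersymmetry without R-parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay $h\to\mu\tau$ induced by Higgs--sneutrino mixing. We
derive a relation between this mixing and the one-loop neutrino masses
that holds to all orders in the soft R-parity violating bilinears, for
any flavor structure. It gives a closed-form upper bound on the
branching ratio, which is saturated in the decoupling limit. Barring
cancellations, heavy scalars above 1~TeV and Majorana gauginos between
0.5 and 2.5~TeV give $\Br(h\to\mu\tau)<3\times10^{-8}\,\bar\lambda^2$,
where $\bar\lambda$ is the size of the trilinear couplings. The known
maximum, obtained numerically, was $3\times10^{-5}$. With Dirac gauginos
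the bound does not apply. The same diagram can then give
$2\times10^{-4}$, together with a $\tau\to\mu\gamma$ rate within the
reach of Belle~II.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

In the Standard Model (SM) the Higgs boson couples diagonally to the
charged leptons. The decay $h\to\mu\tau$ is therefore a clean probe of
new sources of lepton flavor violation (LFV) \cite{HKZ}. The LHC limits
its branching ratio at the level of $10^{-3}$ \cite{CMS}, and
projections for $e^+e^-$ colliders lie between about $1\times10^{-4}$
and $6\times10^{-4}$ \cite{future}.

Supersymmetry (SUSY) with R-parity violation (RPV) generates this decay
at tree level. A soft bilinear term $B_i$ mixes the Higgs boson with a
sneutrino, which couples to $\mu\tau$ through a trilinear term
$\lambda$. Arhrib, Cheng and Kong \cite{ACK1,ACK2} explored the RPV
version of the Minimal Supersymmetric Standard Model (MSSM) numerically.
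They found that this $B\lambda$ contribution is the largest one, and
that it reaches $\Br(h\to\mu\tau)=3\times10^{-5}$ for neutrino masses
below 1~eV. The review \cite{Vicente} takes a few times $10^{-5}$ as the
maximum in this model and leaves open whether extended RPV scenarios do
better. Later works on Higgs decays in RPV models added vector-like
leptons \cite{HuangTang}, used slepton flavor mixing \cite{munu}, or
allowed neutrino masses in the MeV range \cite{Cohen}. To our knowledge,
the maximum of the $B\lambda$ contribution has not been determined
analytically. The point displayed in \cite{ACK1} has
$m_A\simeq200$~GeV and $\tan\beta=60$, which is now excluded
\cite{ATLAStautau}.

The answer depends on the nature of the gauginos:

\begin{itemize}

\item Majorana gauginos: The sneutrino component of the Higgs boson
  generates neutrino masses. We show that $B_i$ can be eliminated
  exactly between these two effects. The outcome is the inequality in
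  Eq.~\eqref{eq:main}, our main result, which does not involve $B_i$,
  $\tan\beta$ or the sneutrino mixing matrix. For TeV-scale masses it
  lies three orders of magnitude below the previous maximum.

\item Dirac gauginos: An R-symmetry can keep the neutrinos massless for
  any value of $B_i$. We find that the $B\lambda$ contribution can then
  exceed the previous maximum by almost an order of magnitude, with all
  new particles at or above 1.5~TeV. The limiting observable becomes
  $\tau\to\mu\gamma$.

\end{itemize}

These cases are discussed in sections \ref{sec:RPV} and
\ref{sec:Rsym}, respectively.

\section{R-parity violating models}
\label{sec:RPV}

Let us consider the MSSM with the lepton number violating terms
\cite{Barbier}
\begin{equation}
\mathcal W\supset\mu_i\widehat L_i\widehat H_u
+\tfrac12\lambda_{ijk}\widehat L_i\widehat L_j\widehat e^c_k\,,\qquad
V\supset-B_i\,H_u^0\tilde\nu_i+m^2_{0i}\,H_d^{0*}\tilde\nu_i+\text{h.c.}
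\end{equation}
We work in the basis where the sneutrinos have no vacuum expectation
value (VEV), so that $m_{0i}^2=B_i\tan\beta$. The RPV couplings may be
complex, and the sneutrino mass matrix may have any flavor structure. We
take $\mu$ real and the gaugino masses $M_1$, $M_2$ positive. As in
\cite{ACK2}, radiative corrections to the Higgs sector are described by
a CP-conserving effective potential for $H_u$ and $H_d$. In this
framework we compute the decay at tree level and the neutrino masses at
one loop.

We define, with $v=246$~GeV,
\begin{equation}
\sin\beta\,H_u^{0*}+\cos\beta\,H_d^0=\frac{v+h_0+iG}{\sqrt2}\,,\qquad
\Phi\equiv\cos\beta\,H_u^{0*}-\sin\beta\,H_d^0=\frac{H_0+iA_0}{\sqrt2}\,.
\end{equation}
The sneutrinos mix only with $\Phi$, with coefficients
$b_i=-B_i^*/\cos\beta$, and the Goldstone boson $G$ decouples. We rotate
the $\widehat L_i$ so that the $3\times3$ sneutrino block is diagonal,
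with entries $m_i^2$. At Euclidean momentum squared $x$, the quadratic
Lagrangian reads
\begin{equation}\label{eq:L2}
\begin{split}
\mathcal L_2={}&(x+m_A^2)|\Phi|^2+\sum_i(x+m_i^2)|\tilde\nu_i|^2
+\sum_i\left(b_i\tilde\nu_i^*\Phi+\text{h.c.}\right)\\
&+\tfrac12(x+K_{11})h_0^2+K_{12}h_0H_0+\tfrac12K_{22}H_0^2\,.
\end{split}
\end{equation}
The first line defines a Hermitian $4\times4$ mass matrix
$\mathcal M^2$ for $(\Phi,\tilde\nu_i)$. For real $b_i$ it is the mass
matrix of the pseudoscalars. We denote by $m^2>m_h^2$ any lower bound on
its eigenvalues. If $K_{22}<0$, we require $m^2$ to remain a lower bound
after the shift $m_A^2\to m_A^2+K_{22}$. This is automatic for
$K_{22}\ge0$.

The real symmetric matrix $K$ comes from the quartic couplings. It will
enter through the ratio
\begin{equation}
\xi=\frac{K_{11}K_{22}}{K_{12}^2}\,.
\end{equation}
The D-terms and the leading top--stop correction, which is proportional
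to $|H_u|^4$, give
\begin{equation}\label{eq:K}
K=m_Z^2\begin{pmatrix}\cos^22\beta&-\sin2\beta\cos2\beta\\
-\sin2\beta\cos2\beta&\sin^22\beta\end{pmatrix}
+\Delta\begin{pmatrix}\sin^2\beta&\sin\beta\cos\beta\\
\sin\beta\cos\beta&\cos^2\beta\end{pmatrix},
\end{equation}
with $\Delta>0$. Both terms are positive semidefinite, and so
$\xi\ge1$. Eliminating $\Delta$, one finds
\begin{equation}\label{eq:xi}
K_{12}=\cot\beta\,(K_{11}-m_Z^2\cos2\beta)\,,\qquad
\xi=1+\frac{m_Z^2\,(K_{11}-m_Z^2\cos^22\beta)}{(K_{11}-m_Z^2\cos2\beta)^2}\,.
\end{equation}
For $K_{11}\simeq m_h^2$, the ratio $\xi$ decreases from $1.53$ at
$\tan\beta=1$ to $1.11$ at large $\tan\beta$. Subleading corrections can
bring $\xi$ below one, so we keep $K$ general.

\subsection{Higgs boson LFV decays}
\label{subsec:h}

The shift $\tilde\nu_i'=\tilde\nu_i+b_i\Phi/(x+m_i^2)$ completes the
square in Eq.~\eqref{eq:L2},
\begin{equation}\label{eq:square}
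\mathcal L_2=\sum_i(x+m_i^2)|\tilde\nu_i'|^2+\tfrac12DA_0^2
+\tfrac12\,(h_0,H_0)
\begin{pmatrix}x+K_{11}&K_{12}\\K_{12}&D+K_{22}\end{pmatrix}
\begin{pmatrix}h_0\\H_0\end{pmatrix},
\end{equation}
where
\begin{equation}
D(x)=x+m_A^2-\sum_k\frac{|b_k|^2}{x+m_k^2}\,.
\end{equation}
The function $1/D$ is the $\Phi\Phi^*$ entry of
$(x+\mathcal M^2)^{-1}$. It therefore equals
$\sum_aw_a/(x+\omega_a^2)$, with $w_a\ge0$ and $\omega_a\ge m$. It
follows that $D/(x+m^2)$ is positive and non-increasing for $x>-m^2$. By
our choice of $m$, the same is true of $(D+K_{22})/(x+m^2)$. Note also
that $m_i\ge m$, because $m_i^2$ is a diagonal entry of $\mathcal M^2$.

A subscript $h$ on a function will denote its value at $x=-m_h^2$, and
we set $E=D_h+K_{22}>0$. The 125~GeV state $h$ appears in the fields as
$h_0\supset c\,h$, $H_0\supset s\,h$ and
$\tilde\nu_i\supset\theta_ih/\sqrt2$. By Eq.~\eqref{eq:square} it has no
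$\tilde\nu'_i$ or $A_0$ component, and
\begin{equation}\label{eq:eigen}
\theta_i=-\frac{b_i\,s}{m_i^2-m_h^2}\,,\qquad
s=-\frac{K_{12}}{E}\,c\,,\qquad
K_{12}^2=(K_{11}-m_h^2)\,E\,.
\end{equation}
If $K_{12}=0$, all $\theta_i$ vanish and there is nothing to bound. We
thus assume $K_{12}\ne0$, which implies $K_{11}>m_h^2$.

Going back to the charged lepton mass basis, the LFV Yukawa couplings
are, up to a sign,
$y_{\mu\tau}=\sum_i\lambda_{i23}\theta_i/\sqrt2$ and
$y_{\tau\mu}=\sum_i\lambda_{i32}\theta_i/\sqrt2$. Summing over both
charge assignments and using the Cauchy--Schwarz inequality, the
$B\lambda$ contribution satisfies
\begin{equation}\label{eq:Br}
\Br(h\to\mu\tau)=\frac{m_h}{8\pi\Gamma_h}
\left(|y_{\mu\tau}|^2+|y_{\tau\mu}|^2\right)
\le\frac{m_h}{16\pi\Gamma_h}\,\bar\lambda^2\sum_i|\theta_i|^2\,.
\end{equation}
Here $\Gamma_h$ is the total width and
\begin{equation}
\bar\lambda^2=|\lambda_{123}|^2+|\lambda_{132}|^2
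+|\lambda_{232}|^2+|\lambda_{233}|^2\,.
\end{equation}
The sum $\sum_i|\theta_i|^2$ is invariant under flavor rotations, so we
can evaluate it in the basis of Eq.~\eqref{eq:L2}.

\subsection{Neutrino masses}
\label{subsec:nu}

The $B_i$ generate neutrino masses through a neutralino--scalar loop,
known as the $BB$ loop \cite{GH,DL}. It is the neutral-scalar loop that
remains at $\mu_i=0$. Two insertions of the vertex
$-(g/\sqrt2)\,\tilde\nu_i^*\nu_i(\widetilde W^3-t_W\widetilde B)$ give,
up to an overall sign,
\begin{equation}\label{eq:loop}
m^{BB}_{ij}=\frac{g^2}{32\pi^2}\int_0^\infty\!dx\,x\,F(x)\,
\langle\tilde\nu_i^*\tilde\nu_j^*\rangle\,,\qquad
F(x)=\sum_{n=1}^4\frac{(N_{n2}-t_WN_{n1})^2\,m_{\chi_n}}{x+m_{\chi_n}^2}\,.
\end{equation}
The real orthogonal matrix $N$ diagonalizes the neutralino mass matrix,
and the $m_{\chi_n}$ are the signed eigenvalues. We write $s_W$, $c_W$
and $t_W$ for the sine, cosine and tangent of the weak angle.

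In Eq.~\eqref{eq:square} the fields $\tilde\nu'_i$ are decoupled and
have $\langle\tilde\nu_i'\tilde\nu_j'\rangle=0$. The exact propagator is
therefore
\begin{equation}\label{eq:prop}
\langle\tilde\nu_i^*\tilde\nu_j^*\rangle
=\frac{b_i^*b_j^*\,P(x)}{2\,(x+m_i^2)(x+m_j^2)}\,,\qquad
P=\langle H_0H_0\rangle-\langle A_0A_0\rangle\,.
\end{equation}
At lowest order in $B_i$ this reproduces Eq.~(3.6) of Grossman and
Rakshit \cite{GR}. These authors also combined the $h$, $H$ and $A$
propagators into a single fraction for the tree-level Higgs sector. We
now do the same for general $K$ and $b_i$, and then trade $b_i$ for
$\theta_i$.\footnote{The scalar sector with a large soft bilinear was
  studied for one generation in \cite{DLR}.}

Let us introduce
\begin{equation}
n(x)=\frac{D-D_h}{x+m_h^2}
=1+\sum_k\frac{|b_k|^2}{(m_k^2-m_h^2)(x+m_k^2)}\,,\qquad
S(x)=D+K_{22}+(K_{11}-m_h^2)\,n(x)\,.
\end{equation}
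By the last relation in Eq.~\eqref{eq:eigen}, the $2\times2$ matrix in
Eq.~\eqref{eq:square} has determinant $(x+m_h^2)S$. Hence
\begin{equation}\label{eq:P}
P=\frac{x+K_{11}}{(x+m_h^2)S}-\frac1D
=-\frac{K_{12}^2}{K_{11}}\;\frac{\xi\,(x+K_{11})-K_{11}}{(x+m_h^2)\,D\,S}\,.
\end{equation}
The normalization of $h$ is $c^2+s^2n_h=1$. Combined with
Eq.~\eqref{eq:eigen}, it gives $K_{12}^2=s^2E\,S_h$. Moreover,
$|b_i|^2s^2=|\theta_i|^2(m_i^2-m_h^2)^2$. Inserting these two identities
in Eqs.~\eqref{eq:loop}--\eqref{eq:P}, we obtain
\begin{equation}\label{eq:exact}
|m^{BB}_{ii}|=\frac{g^2\,|\theta_i|^2}{64\pi^2\,\bar m^2}\,|\mathcal I_i|\,,\qquad
\mathcal I_i=\int_0^\infty\!dx\,x\,F(x)\,\Pi_i(x)\,
\frac{\xi\,(x+K_{11})-K_{11}}{x+m_h^2}\,,
\end{equation}
where
\begin{equation}\label{eq:defs}
\Pi_i=\frac{D_h}{D}\,\frac{S_h}{S}
\left(\frac{m_i^2-m_h^2}{x+m_i^2}\right)^2,\qquad
\bar m^2=\frac{K_{11}D_h}{E}=m_h^2-\frac{\det K}{E}\,.
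\end{equation}
No expansion in $B_i$ or in $v/m$ has been made. In particular, the
cancellation between $h$, $H$ and $A$ that suppresses the $BB$ loop in
the decoupling limit \cite{GR} is fully included. It does not help
$h\to\mu\tau$, because $\theta_i$ is suppressed as well.

\subsection{Upper bound on the branching ratio}
\label{subsec:bound}

We now bound $|\mathcal I_i|$ from below and relate the $m^{BB}_{ii}$ to
neutrino mass eigenvalues. There are three ingredients.

\begin{itemize}

\item {\bf Scalars:} The function $n(x)$ is positive and non-increasing,
  and $K_{11}>m_h^2$. Hence $S/(x+m^2)$ is positive and non-increasing,
  just like $D/(x+m^2)$ and $(x+m_i^2)/(x+m^2)$. We conclude that
  $(x+m^2)^4\,\Pi_i$ is non-decreasing. Since $\Pi_i=1$ at $x=-m_h^2$,
  \begin{equation}\label{eq:Pi}
  \Pi_i(x)\ge r(x)^4\,,\qquad r(x)=\frac{m^2-m_h^2}{x+m^2}\,.
  \end{equation}

\item {\bf Neutralinos:} The terms of $F$ do not all have the same sign,
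  so we avoid the diagonalization. With $k=\sqrt x$, the function
  $c_W^2F$ is the real part of the zino--zino entry of
  $(\mathcal M_\chi-ik)^{-1}$, where $\mathcal M_\chi$ is the neutralino
  mass matrix. The photino and the higgsino pair mix only with the zino.
  Eliminating them gives
  \begin{equation}\label{eq:schur}
  c_W^2F=\text{Re}\left[p-iq-m_Z^2\,\frac{\mu\sin2\beta+ik}{\mu^2+k^2}\right]^{-1},
  \qquad
  p-iq=M_{ZZ}-ik-\frac{M_{\gamma Z}^2}{M_{\gamma\gamma}-ik}\,.
  \end{equation}
  Here $p$ and $q$ are real, $M_{ZZ}=s_W^2M_1+c_W^2M_2$,
  $M_{\gamma\gamma}=c_W^2M_1+s_W^2M_2$ and
  $M_{\gamma Z}=s_Wc_W(M_2-M_1)$. One has $q\ge k$ and
  $p\ge M_1M_2/M_{\gamma\gamma}\ge\min(M_1,M_2)$. The $m_Z^2$ term
  shifts $p$ by at most $m_Z^2/|\mu|\le\epsilon\,p$, and it increases
  $q$ by at most $k\,m_Z^2/\mu^2\le\epsilon\,q$, where
  \begin{equation}
  \epsilon=\frac{m_Z^2}{|\mu|\,\min(|\mu|,M_1,M_2)}\,.
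  \end{equation}
  We assume $\epsilon<1$. From $\text{Re}\,(p-iq)^{-1}=p/(p^2+q^2)$ we
  then get
  \begin{equation}\label{eq:F}
  \eta\,F_0\le F\le\frac{1+\epsilon}{(1-\epsilon)^2}\,F_0\,,\qquad
  \eta=\frac{1-\epsilon}{(1+\epsilon)^2}\,,\qquad
  F_0=\frac{M_2}{x+M_2^2}+\frac{t_W^2M_1}{x+M_1^2}\,,
  \end{equation}
  because $F_0$ is the value of $F$ without the $m_Z^2$ term.

\item {\bf Flavor:} Write $m^{BB}=U\,\text{diag}(\sigma_k)\,U^T$, with
  $U$ unitary and $\sigma_k\ge0$. The sum of the neutrino masses
  generated by the $BB$ loop is $\Sigma_{BB}=\sum_k\sigma_k$, and
  \begin{equation}\label{eq:trace}
  \sum_i|m^{BB}_{ii}|\le\sum_{i,k}|U_{ik}|^2\sigma_k=\Sigma_{BB}\,.
  \end{equation}
  Thus no choice of phases or mixing angles can hide a large diagonal
  entry.

\end{itemize}

Consider first $\xi\ge1$, which includes Eq.~\eqref{eq:K} for every
$\tan\beta$. Then $\det K\ge0$, so that $\bar m^2\le m_h^2$. We also
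have $\xi(x+K_{11})-K_{11}\ge x$, and the integrand of $\mathcal I_i$ is
positive. Using Eqs.~\eqref{eq:Pi} and \eqref{eq:F}, together with
$x^2/(x+m_h^2)\ge x-m_h^2$, we find
\begin{equation}\label{eq:Lambda}
\mathcal I_i\ge\Lambda^3\equiv
\eta\int_{m_h^2}^\infty\!dx\,(x-m_h^2)\,F_0(x)\,r(x)^4\,.
\end{equation}
The substitution $x=m_h^2+u\,(m^2+m_h^2)$ gives
\begin{equation}
\Lambda^3=\eta\,\frac{(m^2-m_h^2)^4}{(m^2+m_h^2)^3}
\left[M_2\,f(z_2)+t_W^2M_1\,f(z_1)\right],\qquad
z_a=\frac{M_a^2+m_h^2}{m^2+m_h^2}\,,
\end{equation}
with
\begin{equation}
f(z)=\int_0^\infty\!\frac{u\,du}{(u+z)(1+u)^4}
=\frac{2+3z-6z^2+z^3+6z\log z}{6\,(1-z)^4}\,,\qquad f(1)=\frac1{12}\,.
\end{equation}
Summing Eq.~\eqref{eq:exact} over $i$ and using Eqs.~\eqref{eq:trace}
and \eqref{eq:Br}, we arrive at
\begin{equation}\label{eq:main}
\boxed{\;\sum_i|\theta_i|^2\le\frac{64\pi^2m_h^2}{g^2}\,\frac{\Sigma_{BB}}{\Lambda^3}\,,
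\qquad
\Br(h\to\mu\tau)\le\frac{4\pi\,m_h^3}{g^2\,\Gamma_h}\,
\frac{\Sigma_{BB}}{\Lambda^3}\,\bar\lambda^2\;}
\end{equation}
The same inequality holds for $h\to e\tau$ and $h\to e\mu$, with the
corresponding couplings in $\bar\lambda$.

The constant in Eq.~\eqref{eq:main} cannot be lowered. Take
flavor-diagonal sneutrino masses, $m_A=m_1$ and $\xi=1$, and keep only
$\lambda_{123}$ and a small $B_1$. Then every inequality above tends to
an equality for $m,M_{1,2},|\mu|\gg m_h$. With the matrix $K$ of
Eq.~\eqref{eq:K}, the same configuration falls short of the bound only
by the factor $\xi\simeq1.1$--$1.5$.

Let us now allow for arbitrary $\xi$. The integrand of $\mathcal I_i$
may change sign, but $K_{11}>m_h^2$ still implies
\begin{equation}
|\mathcal I_i|\ge|\xi|\int_0^\infty\!dx\,x\,F\,\Pi_i
-K_{11}\int_0^\infty\!dx\,F\,\Pi_i\,.
\end{equation}
The first integral is at least $\Lambda^3$. To control the second, set
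$m_0=\min(m,M_1,M_2)$. The function $(x+m_0^2)^5F_0\,\Pi_i$ is
non-decreasing. By Chebyshev's integral inequality, the mean of $x$ with
weight $F_0\Pi_i$ is then at least its mean with weight
$(x+m_0^2)^{-5}$, which is $m_0^2/3$. Using both sides of
Eq.~\eqref{eq:F}, we obtain
\begin{equation}\label{eq:general}
|\mathcal I_i|\ge(|\xi|-\delta)\,\Lambda^3\,,\qquad
\delta=\frac{3K_{11}}{m_0^2}\left(\frac{1+\epsilon}{1-\epsilon}\right)^3 .
\end{equation}
Therefore, whenever $|\xi|>\delta$, Eq.~\eqref{eq:main} holds with its
right-hand sides multiplied by $\bar m^2/[m_h^2(|\xi|-\delta)]$. For
$m_0=|\mu|=1$~TeV one has $\bar m\simeq m_h$ and $\delta\simeq0.05$.

The only window left is $|\xi|\le\delta$, which requires a cancellation
in $K_{22}$. This can happen. Stops of mass $M_S$ add
$-y_t^4v^2\mu^2A_t^2/(32\pi^2M_S^4)$ to $K_{22}$ \cite{HH}, and this
term balances Eq.~\eqref{eq:K} when $|\mu A_t|\tan\beta/M_S^2$ is
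roughly 20. We give no bound inside this window.

\subsection{Numerical values}
\label{subsec:num}

Other RPV couplings also contribute to neutrino masses. Following
\cite{ACK1}, we require the $BB$ loop to satisfy the neutrino mass limit
by itself, and we use the cosmological value $0.12$~eV \cite{Planck}.
With $m_h=125.1$~GeV, $\Gamma_h=4.1$~MeV, $g^2=0.42$ and $t_W^2=0.30$,
Eq.~\eqref{eq:main} becomes
\begin{equation}
\Br(h\to\mu\tau)\le\frac{1.71~\text{GeV}^3}{\Lambda^3}\;
\bar\lambda^2\;\frac{\Sigma_{BB}}{0.12~\text{eV}}\,.
\end{equation}
Some values are listed in table \ref{tab:bound}. For example,
$m=1$~TeV and $M_{1,2}=2.5$~TeV give $z_a=6.17$, $f=0.0220$ and
$\Lambda^3=5.8\times10^7$~GeV$^3$.

\begin{table}[h]
\begin{center}
\begin{tabular}{lccc}
\hline
 & $M_{1,2}=0.5$~TeV & $M_{1,2}=1$~TeV & $M_{1,2}=2.5$~TeV\\
\hline
$m=0.5$~TeV & $2.2\times10^{-7}$ & $2.8\times10^{-7}$ & $5.5\times10^{-7}$\\
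$m=1$~TeV   & $2.1\times10^{-8}$ & $2.0\times10^{-8}$ & $3.0\times10^{-8}$\\
$m=2$~TeV   & $3.2\times10^{-9}$ & $2.3\times10^{-9}$ & $2.4\times10^{-9}$\\
\hline
\end{tabular}
\end{center}
\caption{Upper bound on $\Br(h\to\mu\tau)/\bar\lambda^2$ for $\xi\ge1$
  and $\Sigma_{BB}=0.12$~eV. We use $\eta=0.905$, which is valid for
  $|\mu|,M_{1,2}\ge0.5$~TeV.}
\label{tab:bound}
\end{table}

On any interval of $M_a$, the function $M_af(z_a)$ is smallest at an
endpoint.\footnote{In the variables $y=\log x$ and $t=\log M_a$, each
  term of Eq.~\eqref{eq:Lambda} has an integrand proportional to
  $(e^y-m_h^2)\,e^{y/2}(e^y+m^2)^{-4}/\cosh(t-y/2)$, which is jointly
  log-concave. Integrating a log-concave function over one variable
  gives a log-concave function \cite{Prekopa}.} Thus, for $\xi\ge1$,
$m\ge1$~TeV, $|\mu|\ge0.5$~TeV and any $M_1$, $M_2$ between 0.5 and
2.5~TeV,
\begin{equation}\label{eq:number}
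\Big(\sum_i|\theta_i|^2\Big)^{1/2}<7\times10^{-6}\,,\qquad
\Br(h\to\mu\tau)<3\times10^{-8}\;\bar\lambda^2\,.
\end{equation}
For $\bar\lambda\le1$ this is a factor $10^3$ below the maximum of
\cite{ACK1,ACK2}. A factor of about 8 comes from the stronger neutrino
mass limit, and most of the rest from the heavier Higgs sector. If
cancellations in the neutrino mass matrix are allowed,
Eq.~\eqref{eq:main} tells us how severe they must be. In the same mass
range, a branching ratio of $10^{-4}$ with $\bar\lambda\le1$ needs
$\Sigma_{BB}>400$~eV.

As a check, we apply Eq.~\eqref{eq:exact} to the point of \cite{ACK1},
which has $m_A\simeq200$~GeV and $m_i=M_2=2M_1=2.5$~TeV. We take
$\xi\simeq1$, $K_{11}\simeq m_h^2$ and $D\simeq S\simeq x+m_A^2$. For
$m_A\ll m_i,M_a$, partial fractions give
\begin{equation}
\mathcal I_i\simeq(m_A^2-m_h^2)^2\left(\frac{2.3}{M_2}+\frac{1.7\,t_W^2}{M_1}\right)
\simeq8\times10^5~\text{GeV}^3\,.
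\end{equation}
A neutrino mass of 1~eV then corresponds to
$\Br(h\to\mu\tau)\simeq2\times10^{-5}\,\bar\lambda^2$. This is
consistent with their result, since charged current data allow
$\bar\lambda$ slightly above one for such heavy sleptons
\cite{Barbier}.

Our bound concerns the tree-level $B\lambda$ amplitude. The other
tree-level combinations, $B_i\mu_j$ and $\mu_i\mu_j$, were found to give
at most $10^{-13}$ \cite{ACK1}. Loop amplitudes built from other
couplings \cite{ACK2} are not covered, and at the level of
Eq.~\eqref{eq:number} they may become competitive.

\section{R-symmetric models}
\label{sec:Rsym}

Let us now ask whether a symmetry can break the link between
$\theta_i$ and neutrino masses. A sneutrino that mixes with $h$ is
neutral under every unbroken internal symmetry. If the symmetry commutes
with SUSY, the neutrino is neutral too, and its Majorana mass is
allowed. We are thus led to an R-symmetry that acts as lepton number.
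Such symmetries were introduced to let a sneutrino play the role of the
down-type Higgs \cite{RL}. We borrow this idea and apply it to the
$B\lambda$ diagram.

We take the field content of \cite{KPW}. It adds to the MSSM the adjoint
superfields needed for Dirac gaugino masses, and two doublets
$\widehat R_{u,d}$. The terms
$\mu_u\widehat H_u\widehat R_u+\mu_d\widehat H_d\widehat R_d$ replace
the $\mu$ term. We assign R-charge 0 to $\widehat H_{u,d}$,
$\widehat L_i$ and the adjoints, 1 to the quark superfields, and 2 to
$\widehat e^c_i$ and $\widehat R_{u,d}$. Then $B_i$, $m_{0i}^2$ and
$\lambda_{ijk}$ are allowed, while $\mu_i$, the $A$-terms and Majorana
gaugino masses are forbidden.

There are four neutral colorless fermions of charge $+1$, namely
$\widetilde B$, $\widetilde W^3$ and $\widetilde R^0_{u,d}$. There are
seven of charge $-1$: the three $\nu_i$, $\widetilde H^0_{u,d}$ and two
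adjoint fermions. The VEVs preserve the symmetry, and masses can only
pair opposite charges. Three neutrinos therefore stay massless to all
orders in perturbation theory, for any $B_i$. We treat the symmetry as
exact. The observed neutrino masses can be of Dirac type, with Yukawa
couplings too small to matter here.

We keep only $B_1$ and $\lambda\equiv\lambda_{123}$, set the allowed
terms $\widehat L_i\widehat R_d$ to zero, and take the slepton masses to
be flavor diagonal. Then $L_\mu+L_\tau$ is also conserved, which forbids
$\mu\to e$ and $\tau\to e$ transitions. The doublets containing $\Phi$
and $\tilde\nu_e$ mix by an angle $\phi$ into states of masses
$m_-<m_+$, with $|b_1|=(m_+^2-m_-^2)\sin\phi\cos\phi$. We place the
remaining new particles at 10~TeV or above, with the adjoint scalars
much heavier than the gauginos. The D-term quartic then has its MSSM
form, and we use Eq.~\eqref{eq:K} with $\Delta$ fixed by $m_h$.

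At leading order in $v^2/m_\pm^2$, Eqs.~\eqref{eq:xi} and
\eqref{eq:eigen} give
\begin{equation}\label{eq:thetaR}
|\theta_1|=\cot\beta\,(m_h^2-m_Z^2\cos2\beta)\,\sin\phi\cos\phi
\left(\frac1{m_-^2}-\frac1{m_+^2}\right).
\end{equation}
As an example we choose
\begin{equation}\label{eq:bench}
\tan\beta=3\,,\quad m_-=1.5~\text{TeV}\,,\quad m_+=3~\text{TeV}\,,\quad
\sin^2\phi=0.1\,,\quad\lambda=0.8\,,
\end{equation}
where the lighter doublet is mostly a slepton. This corresponds to
$|B_1|=(0.8~\text{TeV})^2$ and $|\theta_1|=7.5\times10^{-4}$, and it
leads to
\begin{equation}\label{eq:large}
\Br(h\to\mu\tau)=2.2\times10^{-4}\,.
\end{equation}
This is seven times the maximum of \cite{ACK1,ACK2}. The relevant
low-energy observables are the following.

\begin{itemize}

\item {\bf Radiative decay:} The heavy doublets couple to the top quark
  and induce $\tau\to\mu\gamma$ at two loops \cite{BZ}. The leading
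  double logarithm follows from operator mixing, as in two Higgs doublet
  models \cite{Davidson}. Integrating out each doublet generates
  $(\bar L_2\tau_R)\,\varepsilon\,(\bar Q_3t_R)$ with coefficient
  $C_S^\pm=\pm\lambda\,y_t\cot\beta\sin\phi\cos\phi/m_\pm^2$, where
  $y_t=\sqrt2m_t/v$. This operator mixes into the corresponding tensor
  operator, with coefficient $C_T$. That one mixes in turn into the
  dipole $C_\gamma(v/\sqrt2)\,\bar\mu_L\sigma^{\alpha\beta}\tau_RF_{\alpha\beta}$.
  Up to signs, the relevant terms of the renormalization group equations
  are \cite{RGE}
  \begin{equation}
  16\pi^2\frac{dC_T}{d\log\mu_R}=\frac{5g'^2+3g^2}{8}\,C_S\,,\qquad
  16\pi^2\frac{dC_\gamma}{d\log\mu_R}=16\,e\,y_t\,C_T\,.
  \end{equation}
  Running down to $m_t$, and writing $\ell_\pm=\log(m_\pm^2/m_t^2)$, we
  get
  \begin{equation}
  C_\gamma=\frac{e\,y_t\,(5g'^2+3g^2)}{4\,(16\pi^2)^2}
  \left(C_S^+\ell_+^2+C_S^-\ell_-^2\right).
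  \end{equation}
  In terms of $\mathcal A=\sqrt2\,v\,C_\gamma/(e\,m_\tau)$, the rate is
  $\Br(\tau\to\mu\gamma)=48\pi^3\alpha\,|\mathcal A|^2\,
  \Br(\tau\to\mu\nu\bar\nu)/G_F^2$. The combination
  $\lambda\cot\beta\sin\phi\cos\phi$ also controls $y_{\mu\tau}$, see
  Eq.~\eqref{eq:thetaR}. Eliminating it,
  \begin{equation}
  |\mathcal A|=|y_{\mu\tau}|\,
  \frac{(5g'^2+3g^2)\,m_t^2}{(16\pi^2)^2\,v\,m_\tau\,(m_h^2-m_Z^2\cos2\beta)}\;
  \frac{m_+^2\ell_-^2-m_-^2\ell_+^2}{m_+^2-m_-^2}\,.
  \end{equation}
  For Eq.~\eqref{eq:bench} and $m_t=163$~GeV the last factor is $15.0$,
  so that $|\mathcal A|=3.1\times10^{-6}\,|y_{\mu\tau}|$~GeV$^{-2}$ and
  \begin{equation}\label{eq:corr}
  \Br(\tau\to\mu\gamma)\simeq1.1\times10^{-4}\;\Br(h\to\mu\tau)
  \simeq2.4\times10^{-8}\,.
  \end{equation}
  Loops with the light Higgs boson \cite{HKZ} amount to about 4\% of
  this amplitude. One-loop diagrams with the heavy doublets are
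  suppressed by the $\tau$ Yukawa coupling and are smaller still.

\item {\bf Four-lepton operators:} Scalar exchange contributes to
  $\tau\to3\mu$ with the coefficient
  $\sqrt2\,\lambda\,m_\mu\tan\beta\,|b_1|/(v\,m_-^2m_+^2)\simeq
  1.5\times10^{-10}$~GeV$^{-2}$. This gives a branching ratio of order
  $10^{-12}$, while the dipole gives $5\times10^{-11}$. Both are far
  below the present sensitivity, of order $10^{-8}$. The exchange of
  $\tilde\tau_R$ shifts $G_F$ by the relative amount
  $\lambda^2v^2/(4m_{\tilde\tau_R}^2)<10^{-4}$, well within the charged
  current bounds \cite{Barbier}.

\end{itemize}

The rate in Eq.~\eqref{eq:corr} lies between the Belle limit,
$4.2\times10^{-8}$ \cite{Belle}, and the projected Belle~II reach,
$7\times10^{-9}$ \cite{BelleII}. For these masses and $\tan\beta$, the
Belle limit translates into $\Br(h\to\mu\tau)\lesssim4\times10^{-4}$ for
any $\lambda$ and $\phi$.

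This example has some limitations. Eq.~\eqref{eq:corr} is a
leading-logarithm result, with corrections of relative order $1/\ell_-$
in the amplitude. The Higgs mass is an input, and at $\tan\beta=3$ it
calls for very heavy stops or for loops of the adjoint fields
\cite{BFGP}. The VEV must be aligned with $H_d$ to about
$\sqrt2\,m_\tau/(\lambda v\cos\beta)\simeq4\%$, so that $\lambda$ does
not generate a large lepton mass. Finally, we have not recast the direct
LHC searches. We only note that the gluon fusion rate of the 1.5~TeV
states is suppressed by $\cot^2\beta\sin^2\phi\simeq0.01$ relative to
scalars with a SM-like top coupling.

\section{Final remarks}
\label{sec:final}

We have related the sneutrino component of the Higgs boson to the
one-loop neutrino masses, to all orders in $B_i$ and for any flavor
structure. This turns the numerical maximum of the $B\lambda$
contribution to $h\to\mu\tau$ into an analytic and asymptotically sharp
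inequality. Two conclusions follow. (1) In the MSSM without R-parity and
with TeV-scale masses, this mechanism is more than three orders of
magnitude below the projected collider reach. Evading the bound requires
a cancellation between different neutrino mass contributions, in the
quartic term $K_{22}$, or between bino and wino masses with a relative
phase. (2) With Dirac gauginos and an R-symmetric lepton number, the
same mechanism reaches $10^{-4}$ without any cancellation in the
neutrino masses. In that case a signal at a Higgs factory should be
preceded by one in $\tau\to\mu\gamma$.

\end{document}
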